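\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbf H}\newcommand{\bK}{\mathbf K}
\newcommand{\bD}{\mathbf D}\newcommand{\bV}{\mathbf V}
\newcommand{\cO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Reflection Symmetry and Unitary Representations\\ of the Dual Group: A Direct Proof}
\author{Claude}
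\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a unitary representation of a Lie group $G$ that is reflection
positive on a subspace invariant under a semigroup $H\exp C$. Jorgensen and
\'Olafsson showed that it induces a unitary representation of the dual group
$G^c$. We give a short proof, which includes a proof of the L\"uscher--Mack
theorem on which theirs depends. It continues one first-order differential
equation from real to imaginary parameters, and it needs no analytic vectors,
reproducing kernels, or criteria for selfadjointness or integrability. For
non-compactly causal symmetric spaces, a second first-order equation identifies
the result as a highest weight representation.
\end{abstract}

\section{Introduction}

Let $\pi$ be a unitary representation of a Lie group $G$ on a Hilbert space
$\bH$. Reflection positivity involves three further objects:
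\begin{itemize}
\item[i)] an involution $\tau$ of $G$, with fixed group $H$ and eigenspace
decomposition $\fg=\fh\oplus\fq$;
\item[ii)] a unitary involution $J$ that carries $\pi$ to $\pi\circ\tau$;
\item[iii)] a subspace $\bK_0$ on which $\ip{v}{Jv}\ge0$, invariant under $H$
and under $\exp C$ for a generating cone $C\subset\fq$.
\end{itemize}
The form in (iii) defines a new Hilbert space $\bK$. The main theorem of
Jorgensen and \'Olafsson \cite[Theorem 4.2]{JO} says that $H\exp C$ acts on
$\bK$ by contractions $\tilde\pi(s)$, and that this action continues to a
unitary representation of the simply connected group $G^c$ with Lie algebra
$\fg^c=\fh\oplus i\fq$. They obtain the continuation by quoting the theorem of
L\"uscher and Mack \cite{LM}, which is where the difficulty lies. In Sections
\ref{S:basic} and \ref{S:LM} we prove both theorems from the spectral theorem
and elementary Lie theory. Section \ref{S:ss} gives a direct proof of the
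companion result of \cite{JO}, the Identification Theorem for semisimple groups.

An example shows the idea. Let $G=\mathrm{SL}(2,\R)$, let $H$ be the diagonal
subgroup, and let $C$ be generated by
$Y_1=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$Y_2=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.
Put $X=[Y_1,Y_2]\in\fh$. For $z_1,z_2>0$ and $d=1+z_1z_2$, the multiplication
law reads
\[
\exp(z_1Y_1)\exp(z_2Y_2)=\exp(z_2Y_2/d)\,\exp((\log d)X)\,\exp(z_1Y_1/d).
\]
The corresponding operator identity is awkward to continue to imaginary $z_j$.
On the way $\log d$ becomes complex, and the middle factor becomes unbounded.
Instead, put $E=e^{z_1d\tilde\pi(Y_1)}e^{z_2d\tilde\pi(Y_2)}$ and differentiate
on a smooth vector $v$:
\[
\partial_{z_1}Ev=E\,d\tilde\pi(Y_1+z_2X-z_2^2Y_2)v .
\]
Here $E$ is a contraction whenever $\re z_j\ge0$, and the unbounded operators
act only on the fixed vector $v$. So this equation continues at once. The same
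is true for a product of any length, and the continued equations imply the
multiplication law of $G^c$.

The positivity condition comes from Osterwalder and Schrader \cite{OS}. The
proof of the L\"uscher--Mack theorem in \cite{LM,HN} uses analytic vectors and
the Campbell--Hausdorff formula; see \cite{FOS,Jo} for local versions. The
closest and simplest earlier proofs known to us are those of Merigon and Neeb
\cite{MN} and of Merigon, Neeb and \'Olafsson \cite{MNO}; see also \cite{Oe}.
They pass to a reproducing kernel space, identify selfadjoint generators by a
geometric form of Fr\"ohlich's theorem \cite{Fr}, construct a common invariant
domain, and apply Merigon's integrability theorem \cite{Me}. None of these steps
is needed here. Those papers also treat Banach--Lie groups and non-contractive
actions, which we do not.

Several of our ingredients are old. Coordinates of the second kind and
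continuation in half-planes are used in \cite{LM}. Deriving a group law by
differentiation from the relation $e^XYe^{-X}=e^{\ad X}Y$ is the method of
\cite{FSSS,JM,Me}, and \cite{MN,MNO} carry that relation from $X\in\fq$ to
$iX$. The step we have not found elsewhere is to continue the differential
equation of a whole product, so that no domain has to be invariant under the
new unitary groups. In Section \ref{S:ss} the intertwining map is that of
\cite{JO}. It was treated again by M\"ollers, \'Olafsson and {\O}rsted
\cite{MOO}, for all unitary scalar highest weights, through the reproducing
kernel of the holomorphic model.

\section{Preliminaries}

Let $G$ be a finite-dimensional Lie group with an involutive automorphism
$\tau$, and let $H$ be an open subgroup of $G^\tau$, with identity component
$H_o$. Let $\pi$ be a unitary representation of $G$ on $\bH$. Inner products
are conjugate linear in the first variable. The hypotheses of \cite{JO} are:
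\begin{itemize}
\item[PR1)] $J$ is unitary, $J^2=I$, and $J\pi(g)=\pi(\tau(g))J$ for $g\in G$.
\item[PR2)] $C\subset\fq$ is a closed convex $H$-invariant cone whose interior
$C^o$ is nonempty and consists of hyperbolic elements. The set $S(C)=H\exp C$
is a closed semigroup, with interior $H\exp C^o\simeq H\times C^o$.
\item[PR3)] $\bK_0\subset\bH$ is a closed $S(C)$-invariant subspace on which
$\ip vw_J:=\ip v{Jw}$ is positive semidefinite.
\end{itemize}
Let $\bK$ be the completion of $\bK_0$ modulo null vectors for this form. The
canonical map $\beta:\bK_0\to\bK$ is a contraction with dense range.

\begin{Rem}
In Sections \ref{S:basic} and \ref{S:LM} we use only that the cone $C$ spans
$\fq$. The rest of (PR2) can be dropped if $S(C)$ is taken to be the semigroup
generated by $H$ and $\exp C$.
\end{Rem}

We use two textbook facts.
\begin{itemize}
\item[(S)] \emph{Spectral theorem.} A strongly continuous one-parameter
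semigroup of selfadjoint contractions has the form $e^{t\Lambda}$ with
$\Lambda=\Lambda^*\le0$. The contractions $e^{z\Lambda}$ are strongly
continuous on $\re z\ge0$ and holomorphic on $\re z>0$. The families
$(e^{t\Lambda})_{t\ge0}$ and $(e^{it\Lambda})_{t\in\R}$ have the same closed
invariant subspaces.
\item[(M)] \emph{Monodromy principle} \cite[Chapter II]{Ch}. A local
homomorphism from a connected neighborhood of $e$ in a connected, simply
connected Lie group into any group extends to a homomorphism.
\end{itemize}

\section{Basic Lemmas}\label{S:basic}

The first lemma is the Schwarz inequality argument of \cite{OS}.

\begin{Lemma}\label{L:contr}
Assume {\rm(PR1)--(PR3)}. The formula $\tilde\pi(s)\beta=\beta\pi(s)$ defines a
strongly continuous representation of $S(C)$ by contractions on $\bK$, and
$\tilde\pi(s)^*=\tilde\pi(\tau(s)^{-1})$.
\end{Lemma}

\begin{proof}
By (PR1), $\ip{\pi(s)v}w_J=\ip v{\pi(\tau(s)^{-1})w}_J$. Thus $\pi(H)$
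preserves the form, and $\gamma=\pi(\exp Y)$ is symmetric for it when $Y\in C$.
For $v\in\bK_0$ the numbers $a_n=\|\gamma^nv\|_J$ satisfy
\[
a_n^2=\ip{\gamma^{n-1}v}{\gamma^{n+1}v}_J\le a_{n-1}a_{n+1},
\]
so $2a_n\le a_{n-1}+a_{n+1}$. Also $a_n\le\|v\|$. A bounded convex sequence is
nonincreasing, so $a_1\le a_0$. Hence each $\pi(s)$ induces a contraction.
Strong continuity holds on $\beta(\bK_0)$, and therefore on $\bK$.
\end{proof}

For the next two lemmas, let $C$ be a cone spanning $\fq$, and let $S\subset G$
be a semigroup containing $\exp\fh$ and $\exp C$. We assume:
\begin{itemize}
\item[(R)] $R$ is a strongly continuous representation of $S$ by contractions
on a Hilbert space $\bK$, with $R(e)=I$ and $R(\exp Y)$ selfadjoint for
$Y\in C$.
\end{itemize}
For $X\in\fh\cup C$ let $dR(X)$ be the generator of $t\mapsto R(\exp tX)$. If
$X\in\fh$, this is a group of contractions, hence a unitary group. If $Y\in C$,
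then $dR(Y)$ is selfadjoint and $\le0$, and we put $dR(iY):=i\,dR(Y)$. We thus
have a unitary group $e^{t\,dR(Z)}$ for every $Z\in\fh\cup iC$.

The second lemma is G{\aa}rding's smoothing argument \cite{Ga}.

\begin{Lemma}\label{L:smooth}
For every $v$ in a dense subset of $\bK$ there is a complex linear map
$\fg_\C\to\bK$, $X\mapsto v_X$, such that
\begin{equation}\label{E:der}
\frac d{dr}R(s(r))v=R(s(r))\,v_{s(r)^{-1}s'(r)}
\end{equation}
for every smooth curve $s(r)$ in $G$ that lies in $S$.
\end{Lemma}

\begin{proof}
Choose a basis $X_1,\dots,X_n$ of $\fg$ in $\fh\cup C$. The products
$\exp(t_1X_1)\cdots\exp(t_nX_n)$ with small $t_j>0$ lie in the interior $S^o$
of $S$. So $e\in\overline{S^o}$, and the vectors
\[
v=\int\varphi(g)R(g)w\,dg,\qquad \varphi\in C_c^\infty(S^o),\quad w\in\bK,
\]
are dense; here $dg$ is left Haar measure. The function
$F(x)=\int\varphi(x^{-1}g)R(g)w\,dg$ is defined and smooth for $x$ near $e$.
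For such $x$ we have $R(sx)v=R(s)F(x)$ whenever $s,sx\in S$. Take
$X\mapsto v_X$ to be the complex linear extension of $dF_e$.
\end{proof}

The third lemma is the main step.

\begin{Lemma}\label{L:key}
Let $Z_1,\dots,Z_k\in\fh\cup iC$, with repetitions allowed. For $t\in\R^k$ put
\[
g(t)=\exp(t_1Z_1)\cdots\exp(t_kZ_k)\in G^c,\qquad
U(t)=e^{t_1dR(Z_1)}\cdots e^{t_kdR(Z_k)}.
\]
If $g$ is constant along a smooth curve $t(r)$ in $\R^k$, then so is $U$.
\end{Lemma}

\begin{proof}
Write $Z_j=\epsilon_jX_j$, where either $\epsilon_j=1$ and $X_j\in\fh$, or
$\epsilon_j=i$ and $X_j\in C$. Let $z_j$ range over $\R$ in the first case and
over the half-plane $\re z_j\ge0$ in the second. On the resulting set
$\Pi\subset\C^k$ define
\[
E(z)=e^{z_1dR(X_1)}\cdots e^{z_kdR(X_k)},\qquad
\omega_j(z)=e^{-z_k\ad X_k}\cdots e^{-z_{j+1}\ad X_{j+1}}X_j .
\]
By (S), the contractions $E(z)$ are strongly continuous on $\Pi$ and
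holomorphic in the interior of each half-plane variable. The functions
$\omega_j$ are entire, with values in $\fg_\C$.

Fix $j$, and fix $v$ as in Lemma \ref{L:smooth}. Let $z^{(r)}$ denote $z$ with
$z_j$ replaced by $rz_j$. We claim that
\begin{equation}\label{E:int}
E(z)v-E(z^{(0)})v=z_j\int_0^1E(z^{(r)})\,v_{\omega_j(z)}\,dr,\qquad z\in\Pi .
\end{equation}
If $z\in\Pi$ is real, then $s(z)=\exp(z_1X_1)\cdots\exp(z_kX_k)$ lies in $S$,
$E(z)=R(s(z))$, and $s^{-1}\partial_js=\omega_j$. Since $\omega_j$ does not
depend on $z_j$, integrating (\ref{E:der}) gives (\ref{E:int}) for real $z$.
Both sides of (\ref{E:int}) are continuous in each half-plane variable and
holomorphic in its interior. The identity theorem, applied to one such variable
at a time, proves the claim.

Now put $z=\epsilon t:=(\epsilon_1t_1,\dots,\epsilon_kt_k)$. Then
$E(\epsilon t)=U(t)$ and
\[
\epsilon_j\,\omega_j(\epsilon t)
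=e^{-t_k\ad Z_k}\cdots e^{-t_{j+1}\ad Z_{j+1}}Z_j=g(t)^{-1}\partial_jg(t).
\]
So (\ref{E:int}) says that
$\partial_jU(t)v=U(t)\,v_{g(t)^{-1}\partial_jg(t)}$. These partial derivatives
are continuous. The chain rule and the linearity of $X\mapsto v_X$ therefore
give, along the curve,
\[
\frac d{dr}Uv=U\,v_{g^{-1}dg/dr}=0 .
\]
The lemma follows because such vectors $v$ are dense.
\end{proof}

\section{The L\"uscher--Mack Theorem and the Dual Representation}\label{S:LM}

\begin{Thm}[L\"uscher--Mack]\label{T:LM}
Assume {\rm(R)}. There is a unique continuous unitary representation $R^c$ of
$G^c$ on $\bK$ such that
\begin{equation}\label{E:gen}
R^c(\exp tZ)=e^{t\,dR(Z)},\qquad Z\in\fh\cup iC,\quad t\in\R .
\end{equation}
\end{Thm}

\begin{proof}
Choose a basis $Z_1,\dots,Z_n$ of $\fg^c$ in $\fh\cup iC$. The map
$\kappa(t)=\exp(t_1Z_1)\cdots\exp(t_nZ_n)$ restricts to a diffeomorphism from a
neighborhood of $0$ onto a neighborhood $W$ of $e$. On $W$ define
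\[
R^c(\kappa(t))=e^{t_1dR(Z_1)}\cdots e^{t_ndR(Z_n)} .
\]
Let $Q$ be a small ball about $0$ with $\kappa(Q)\kappa(Q)\subset W$. For
$a,b\in Q$ and $0\le r\le1$, write $\kappa(ra)\kappa(rb)=\kappa(c(r))$, where
$c$ is smooth and $c(0)=0$. Then $\kappa(ra)\kappa(rb)\kappa(c(r))^{-1}$ is a
product of $3n$ exponentials that does not depend on $r$. By Lemma \ref{L:key},
neither does
\[
R^c(\kappa(ra))\,R^c(\kappa(rb))\,R^c(\kappa(c(r)))^{-1}.
\]
Comparing $r=0$ with $r=1$ gives
$R^c(\kappa(a))R^c(\kappa(b))=R^c(\kappa(a)\kappa(b))$. By (M), $R^c$ extends
from $\kappa(Q)$ to a unitary representation of $G^c$. It is strongly
continuous near $e$, hence everywhere.

Given $Z\in\fh\cup iC$, write $\exp(rZ)=\kappa(c(r))$ for small $r$. Lemma
\ref{L:key}, applied to $\exp(rZ)\kappa(c(r))^{-1}$, gives (\ref{E:gen}) for
small $t$, and so for all $t$. These one-parameter groups generate $G^c$, which
proves uniqueness.
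\end{proof}

We can now prove the main theorem. The equalities in (2) are equalities of
generators, including their domains.

\begin{Thm}[Jorgensen--\'Olafsson]\label{T:main}
Assume {\rm(PR1)--(PR3)}.
\begin{enumerate}
\item[\rm1)] $\pi$ induces a strongly continuous representation $\tilde\pi$ of
$S(C)$ by contractions on $\bK$.
\item[\rm2)] There is a unique unitary representation $\tilde\pi^c$ of $G^c$ on
$\bK$ with $d\tilde\pi^c(X)=d\tilde\pi(X)$ for $X\in\fh$ and
$d\tilde\pi^c(iY)=i\,d\tilde\pi(Y)$ for $Y\in C$.
\item[\rm3)] A closed subspace of $\bK$ is invariant under $\tilde\pi(S(C))$ if
and only if it is invariant under $\tilde\pi^c(G^c)$ and $\tilde\pi(H)$. In
particular, if $\tilde\pi^c$ is irreducible then so is $\tilde\pi$, and the
converse holds when $H$ is connected.
\end{enumerate}
\end{Thm}

\begin{proof}
Lemma \ref{L:contr} gives (1) and shows that $\tilde\pi$ satisfies (R). Theorem
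\ref{T:LM} then gives (2). By (S) and (\ref{E:gen}), $\tilde\pi^c(G^c)$ has the
same closed invariant subspaces as $\tilde\pi(H_o)\cup\tilde\pi(\exp C)$. This
gives (3).
\end{proof}

\begin{Rem}
In \cite{JO} the equivalence of irreducibility is stated with no condition on
$H$. In that generality it is false. Let $\Gamma$ be a finite group with an
irreducible unitary representation $\chi$ on $\C^2$. Take $G=\R\times\Gamma$,
$\tau(x,\gamma)=(-x,\gamma)$, $H=\Gamma$ and $C=[0,\infty)$. Let $\mu$ be the
Cauchy measure, with Fourier transform $e^{-|x|}$. On $L^2(\R,\mu;\C^2)$ put
\[
\pi(x,\gamma)f(p)=e^{ixp}\chi(\gamma)f(p),\qquad Jf(p)=f(-p).
\]
Let $\bK_0$ be the closed span of the functions $e^{ixp}\xi$ with $x\ge0$ and
$\xi\in\C^2$. Then $\ip{e^{ixp}\xi}{e^{iyp}\eta}_J=e^{-x-y}\ip\xi\eta$, so
(PR1)--(PR3) hold and $\bK=\C^2$. The representation
$\tilde\pi(x,\gamma)=e^{-x}\chi(\gamma)$ is irreducible, but $G^c\simeq\R$ acts
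by scalars.
\end{Rem}

\section{Non-compactly Causal Symmetric Spaces}\label{S:ss}

Let $G$ be connected, semisimple, and contained in its simply connected
complexification. Let $G/H$ be irreducible and non-compactly causal, and let
$K$ be a $\tau$-stable maximal compact subgroup. Let $X^0\in\fq$ be the
$H\cap K$-fixed element that defines the causal structure. Then $\ad X^0$ has
eigenvalues $1,0,-1$, with eigenspaces $\fn$, $\fm\oplus\fa$, $\bar\fn$, where
$\fa=\R X^0$. Let $P=MAN$ be the corresponding parabolic subgroup, with Lie
algebra $\fp$ and with $MA=Z_G(X^0)$. The involution $\tau$ preserves $M$,
inverts $A$, and interchanges $N$ and $\bar N$. Let $C$ be the closed convex
cone generated by $\Ad(H_o)X^0$.

The statement of the theorem rests on the following structure theory
\cite[Chapters 3--5]{HO}:
\begin{itemize}
\item[G1)] $\fg=\fh+\fp$, and $L=H_o\cap P$ is a compact subgroup of $M$.
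\item[G2)] $\cO:=HP=H_oP=\exp(\Omega)P$, where $\Omega$ is a bounded convex
open neighborhood of $0$ in $\bar\fn$.
\item[G3)] $C$ satisfies (PR2), and $S_o=H_o\exp C$ is a semigroup.
\end{itemize}
The closed semigroup $\{g\mid g\cO\subset\cO\}$ contains $H$. It also contains
$\exp(tX^0)$ for $t\ge0$, which acts on $\Omega$ as multiplication by $e^{-t}$.
By the Trotter product formula it contains $S(C)$.

Put $\rho=\frac12\operatorname{Tr}\ad|_{\fn}\in\fa^*$. On continuous functions
with $F(xman)=a^{-2\rho}F(x)$, the integral
$\oint F:=\int_{\bar N}F(\bar n)\,d\bar n$ is a constant multiple of $\int_KF$
and is invariant under left translation \cite[Chapters V, VII]{Kn}. For $F$
supported in $\cO$, uniqueness of the invariant measure on $H_o/L$ gives
$\oint F=\int_{H_o}F(h)\,dh$, with $dh$ suitably normalized.

Fix $\nu\in\fa^*$ and put $\lambda=\nu-\rho$. Let $\pi_\nu$ be left translation
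on the space $C^\infty(\nu)$ of smooth functions with
$f(xman)=a^{-\nu-\rho}f(x)$. The functions supported in $\cO$ form an
$S(C)$-invariant subspace $\bD\simeq C_c^\infty(\Omega)$. The reflected form of
\cite{JO} is
\begin{equation}\label{E:form}
\ip fg_J=\oint\bar f\,Bg,\qquad
Bg(x)=\int_{\bar N}g(\tau(x)\bar n)\,d\bar n\qquad(f,g\in\bD,\ x\in\cO).
\end{equation}
Conjugating $\bar n$ by $\tau(m)a^{-1}$, which has Jacobian $a^{2\rho}$, gives
\begin{equation}\label{E:B}
Bg(hman)=a^\lambda\int_{\bar N}(\pi_\nu(h^{-1})g)(\bar n)\,d\bar n .
\end{equation}
The integrand has compact support, so the form is defined for every $\nu$.

As in \cite{JO}, we assume that $\lambda$ is a unitary scalar highest weight:
\begin{itemize}
\item[HW)] $\lambda(X^0)\le0$, and $G^c$ has an irreducible unitary
representation $(\sigma,\bV)$ with a smooth unit vector $u$ such that
$d\sigma(\fm+\fn)u=0$, $d\sigma(X^0)u=\lambda(X^0)u$, and
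$d\sigma(\mathcal U(\bar\fn_\C))u$ is dense.
\end{itemize}
Here $d\sigma$ is extended complex linearly to $\fg_\C$. By Vergne--Rossi
\cite{VR} and Wallach \cite{Wa}, (HW) holds on the half-line
$\nu-\rho\le L_{\rm pos}$ considered in \cite{JO}. It also allows the discrete
Wallach points. For $X\in\fg$ the formal adjoint of $d\sigma(X)$ is
$-d\sigma(\tau X)$. For $Y\in\fq$ we also write $d\sigma(Y)$ for the
selfadjoint closure, so that $\sigma(\exp itY)=e^{it\,d\sigma(Y)}$.

We may regard $\sigma$ as a representation of $H_o$. Indeed, the universal
cover $\tilde H$ of $H_o$ maps to $G^c$. The preimage of $L$ in $\tilde H$ is
connected, since $H_o/L\simeq\Omega$ is simply connected. Its Lie algebra lies
in $\fm$, so it fixes $u$. The kernel of $\tilde H\to H_o$ acts trivially on
$\fg_\C$, so it maps to the center of $G^c$ and acts on $\bV$ by scalars. As it
fixes $u$, it acts trivially.

By (G1), the formula
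\[
\Phi(hman)=a^\lambda\sigma(h)u,\qquad h\in H_o,\quad man\in P,
\]
now defines a smooth map $\Phi:\cO\to\bV$ whose values are smooth vectors.

\begin{Lemma}\label{L:Phi}
Assume {\rm(HW)}.
\begin{enumerate}
\item[\rm1)] $\ip u{\Phi(\exp X)}=1$ for $X\in\Omega$.
\item[\rm2)] If $Y\in C$, then $d\sigma(Y)\le0$ and
$\Phi(\exp(Y)x)=e^{d\sigma(Y)}\Phi(x)$ for $x\in\cO$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both parts come from the equation
\begin{equation}\label{E:Phi}
\frac d{dt}\Big|_{t=0}\Phi(\exp(tX)x)=d\sigma(X)\Phi(x),
\qquad X\in\fg,\quad x\in\cO .
\end{equation}
At $x=e$ the two sides are linear in $X$ and agree on $\fh$ and on $\fp$, hence
on $\fg$. The general case follows from
$\Phi(\exp(tX)hman)=a^\lambda\sigma(h)\Phi(\exp(t\Ad(h)^{-1}X))$.

(1) For $0\le t\le1$ the derivative of $\ip u{\Phi(\exp tX)}$ is
$-\ip{d\sigma(\tau X)u}{\Phi(\exp tX)}$. It vanishes because $\tau X\in\fn$.

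(2) The dense space $d\sigma(\mathcal U(\bar\fn_\C))u$ is spanned by
eigenvectors of $d\sigma(X^0)$ with eigenvalues $\lambda(X^0)-k$, $k\ge0$. So
$d\sigma(X^0)\le0$. The elements $Y\in\fq$ with $\ip v{d\sigma(Y)v}\le0$ for
all smooth $v$ form a closed convex $H_o$-invariant cone, which therefore
contains $C$. By (\ref{E:Phi}), the continuous curve
$e^{(1-t)d\sigma(Y)}\Phi(\exp(tY)x)$, $0\le t\le1$, has derivative zero on
$(0,1)$. Compare its endpoints.
\end{proof}

\begin{Thm}[Identification Theorem]\label{T:id}
Assume {\rm(HW)}. The form {\rm(\ref{E:form})} is positive semidefinite on
$\bD$. Let $\bK$ be the Hilbert space it defines.
\begin{enumerate}
\item[\rm1)] $\pi_\nu$ induces a strongly continuous contractive representation
$\tilde\pi_\nu$ of $S_o$ on $\bK$, with
$\tilde\pi_\nu(s)^*=\tilde\pi_\nu(\tau(s)^{-1})$.
\item[\rm2)] There is a unitary representation $\tilde\pi_\nu^c$ of $G^c$
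related to $\tilde\pi_\nu$ as in Theorem {\rm\ref{T:main}(2)}.
\item[\rm3)] The map $Tf=\int_{H_o}f(h)\sigma(h)u\,dh$ induces a unitary
equivalence of $\tilde\pi^c_\nu$ with $\sigma$. In particular $\tilde\pi_\nu^c$
is irreducible.
\end{enumerate}
\end{Thm}

\begin{proof}
We have $Tf=\oint f\Phi$. For $s=h\exp Y\in S_o$, invariance of the integral
and Lemma \ref{L:Phi}(2) give
\begin{equation}\label{E:T}
T\pi_\nu(s)f=\oint f(x)\Phi(sx)=\sigma(h)e^{d\sigma(Y)}Tf .
\end{equation}
By this, Lemma \ref{L:Phi}(1) and (\ref{E:B}),
\[
\ip{\Phi(hman)}{Tg}=a^\lambda\ip u{T\pi_\nu(h^{-1})g}=Bg(hman).
\]
Multiplying by $\bar f$ and integrating gives $\ip{Tf}{Tg}=\ip fg_J$. So the
form is positive semidefinite, and $T$ induces an isometry $\bK\to\bV$.

The range is closed, and it is nonzero because $\ip u{Tg}=\int_{\bar N}g$. By
(\ref{E:T}) and (S) it is invariant under $\sigma(\exp tZ)$ for
$Z\in\fh\cup iC$ and $t\in\R$, hence under $G^c$. So it is all of $\bV$.

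Now (\ref{E:T}) shows that $\pi_\nu(h\exp Y)$ induces the contraction
$T^{-1}\sigma(h)e^{d\sigma(Y)}T$. Its adjoint is induced by
$\exp(Y)h^{-1}=\tau(s)^{-1}$. The middle term of (\ref{E:T}) is continuous in
$s$, which gives strong continuity. This proves (1), and (2) and (3) hold with
$\tilde\pi_\nu^c=T^{-1}\sigma T$.
\end{proof}

Finally, suppose that some $w\in K$ satisfies $\Ad(w)X^0=-X^0$. Let
$A(\nu)f(x)=\int_{\bar N}f(xw\bar n)\,d\bar n$ be the standard intertwining
operator, continued meromorphically in $\nu$. We say that $\pi_\nu$ is in the
complementary series if $\ip fg=\oint\bar f\,A(\nu)g$ is positive definite on
$C^\infty(\nu)$. Then $\pi_\nu$ is unitary on the completion $\bH$.

\begin{Cor}[Complementary series]
Let $\pi_\nu$ be in the complementary series, and assume {\rm(HW)}. Put
$Jf(x)=f(\tau(xw))$, and let $\bK_0$ be the closure of $\bD$ in $\bH$. Then
{\rm(PR1)--(PR3)} hold, and the representation of $G^c$ given by Theorem
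{\rm\ref{T:main}} is equivalent to $\sigma$.
\end{Cor}

\begin{proof}
The elements $w^2$, $w\tau(w)$ and $\tau(w)w$ of $K$ centralize $X^0$, so they
lie in $M$. The map $x\mapsto\tau(w^{-1}xw)$ preserves $M$ and $N$ and fixes
$A$ pointwise. Hence $J$ is an involution of $C^\infty(\pm\nu)$, and
$J\pi_\nu(x)=\pi_\nu(\tau(x))J$.

The automorphism $\bar n\mapsto\tau(w\bar nw^{-1})$ of $\bar N$ preserves
$d\bar n$. So in the range of convergence both $A(\nu)Jg(x)$ and $JA(\nu)g(x)$
equal $\int_{\bar N}g(\tau(x)\bar n)\,d\bar n$. Continue in $\nu$ with $g|_K$
fixed. We get $A(\nu)J=JA(\nu)$, and $A(\nu)Jg=Bg$ on $\cO$ for $g\in\bD$.
Since $J$ preserves $\int_K\bar fg$, it is unitary on $\bH$. On $\bD$ the form
$\ip f{Jg}$ is (\ref{E:form}). The assertions now follow from (G3) and Theorem
\ref{T:id}, because $\beta(\bD)$ is dense in $\bK$.
\end{proof}

\end{document}
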